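\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,algorithm,algpseudocode,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\hat}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hel}{\mathrm{Hel}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Minimax rates for subspace and DOA estimation\\ under coarse quantization}
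\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the estimation of a signal subspace, and of the directions of arrival (DOAs) of $s$ sources, from $n$ dithered and quantized snapshots of $p$ sensors. Dirksen, Li, and Maly proved error bounds for both tasks. Their bounds favor triangular over rectangular dithering, and their DOA bounds grow exponentially in $s$. We show that the two dithers have the same minimax rates, and we determine these rates. For DOA estimation they are attained by MUSIC after spatial smoothing with triangular weights. For well-separated sources, which may be coherent, the error has the Cram\'er--Rao order $p^{-3/2}n^{-1/2}$ and grows only like $\sqrt{\log s}$. For clustered sources we find both the optimal error and the number of snapshots needed for resolution, at high and at low signal-to-noise ratio. The DOA bounds improve on the known ones even for unquantized data.
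\end{abstract}

\section{Introduction}

In direction-of-arrival (DOA) estimation, a uniform linear array of $p$ sensors records snapshots
\begin{equation}\label{eq:model}
y_k=x_k+e_k,\qquad k\in[n],
\end{equation}
where $e_k$ is noise and $x_k$ is a superposition of $s$ complex exponentials with unknown frequencies $\theta=(\theta_1,\dots,\theta_s)$. The algorithms MUSIC \cite{Schmidt} and ESPRIT \cite{RK} first estimate the subspace spanned by the $x_k$ and then extract $\theta$ from it. In large arrays one would like to keep only a few bits of each entry of $y_k$. Consistent estimation remains possible if a random dither is added before rounding.

Dirksen, Li, and Maly \cite{DLM} analyzed this procedure for a sign quantizer with rectangular dither and for a uniform quantizer with triangular dither. Their subspace bound for the first quantizer depends on the condition number of the signal covariance, while the bound for the second does not. Their bounds for ESPRIT contain a factor $4^s$ and, for well-separated sources, do not decay with $p$. For two nearby sources, they also report a large gap between the sample size required by their theory and the one seen in simulations. It is therefore natural to ask which of these features belong to the problem itself. We answer this by proving matching upper and lower bounds.

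\subsection{Contribution and outline}

Let $\sigma$ be the sum of the noise level and the quantizer resolution, $\rho$ the power of the weakest source, and $\Delta$ the minimum separation of $\theta$. Our results are as follows.
\begin{enumerate}[(i)]
\item One subspace bound, free of condition numbers and of the factor $\log p$, holds for both dithers (Theorem \ref{thm:sub}). It is minimax optimal for both (Theorem \ref{thm:sublow}).
\item We prove a perturbation bound for the frequencies returned by MUSIC that applies to every configuration of sources (Theorem \ref{thm:music}).
\item Our main result, Theorem \ref{thm:main}, bounds the error of spatially smoothed MUSIC on quantized data. If $\Delta\ge(2+\delta)/p$, it holds for arbitrary amplitudes and even for $n=1$ (Corollary \ref{cor:sep}); see Table \ref{tab}.
\item For clusters of $\ell$ sources with $\Delta\le1/p$ and a well-conditioned amplitude covariance, put $\Lambda_\ell=\rho p(p\Delta)^{2\ell-2}$. At failure probability $e^{-t}\le 1/p$, the minimax error is of order
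\[
\frac1p\Big(\frac{\sigma}{\sqrt{\Lambda_\ell}}+\frac{\sigma^2}{\Lambda_\ell}\Big)\sqrt{\frac tn}
\]
as soon as this quantity is a small fraction of $\Delta$ and $n\gtrsim s+t$. If it exceeds $\Delta$, no estimator achieves an error much smaller than $\Delta$ (Corollary \ref{cor:cluster} and Theorem \ref{thm:doalow}).
\item Up to a logarithm, the same DOA rates can be reached with two bits per complex sample instead of the four used in \cite{DLM}, and with unequal noise levels across sensors (Theorem \ref{thm:single}).
\end{enumerate}

\begin{table}[h]
\centering
\caption{Bounds for well-separated sources at fixed confidence, when $\sigma^2\lesssim\rho p$. In the first three rows $\rho$ is the smallest eigenvalue of the amplitude covariance, which forces $n\ge s$.}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{||l|c|c|c||}\hline
Reference & Data & Error$\,\times\sqrt{\rho n}/\sigma$ & Snapshots$\,\times\rho/\sigma^2$\\\hline\hline
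\cite[Cor.\ 3.5]{DLM} & triangular dither & $4^s$ & $16^ss^4p$\\
\cite[Thm.\ 3.3]{HuangLiu} & unquantized & $s^{3/2}$ & $s$\\
\cite{HuberLi} & unquantized & $p^{-1}$ & $1$\\
Corollary \ref{cor:sep} & either dither, or unquantized & $p^{-3/2}\sqrt{\log 2s}$ & $p^{-1}\log p$\\\hline
\end{tabular}
\end{table}

Section \ref{sec:sub} treats subspace estimation and Section \ref{sec:doa} treats DOA estimation. Remark \ref{rem:open} lists what remains open. All proofs are in Section \ref{sec:proofs}.

\subsection{Related work}

The quantized covariance estimators we use come from \cite{DMR,CNW}, and the moments of dithered quantization errors are classical \cite{GS}. Comparing the sign quantizer with an infinite-range quantizer is an idea of Chen and Ng \cite{CN}, used recently for one-bit clustering in \cite{CY}. For unquantized data, the rate in Theorem \ref{thm:sub} goes back to Cai and Zhang \cite{CZ}; see \cite{ZCW} for heteroskedastic noise.

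Stoica and Nehorai \cite{SN} computed the Cram\'er--Rao bound and the asymptotic variance of MUSIC. Multi-snapshot ESPRIT is asymptotically less accurate \cite{RH}, which is why we depart from the algorithm in \cite{DLM}. Finite-sample multi-snapshot bounds were obtained in \cite{LZGL,Yang}. The strongest ones we know are due to Huang and Liu \cite{HuangLiu} and Huber and Li \cite{HuberLi}. The former removes the factor $4^s$ and allows clusters. It assumes Gaussian noise and high signal-to-noise ratio, and its bound exceeds ours by a factor of order $(sp)^{3/2}$, up to $\sqrt{\log s}$, for clusters of bounded size. The latter treats Root-MUSIC for well-separated sources.

For a single unquantized snapshot and separated sources, the rate $p^{-3/2}$ is known up to logarithms \cite{DELZ,FLL}. The plan of showing that the MUSIC function is convex near each source and large elsewhere is due to Fannjiang, Li, and Liao \cite{FLL}, who assume $\Delta\ge4/p$. We carry it out for any $\Delta>0$. Spatial smoothing is a classical remedy for coherent sources \cite{SWK,Yang}. Here it also removes a factor $\sqrt p$ from the noise. Our lower bounds combine moment matching, as in \cite{BGY,HK}, with the use of Fisher information for quantized data, as in \cite{BHO}.

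\subsection{Notation}

Let $\F\in\{\R,\C\}$ and $\T=\R/\mathbb Z$, with distance $|\cdot|_\T$. We write $\|\cdot\|$ for the Euclidean and operator norms. Eigenvalues $\lambda_j(\cdot)$ and singular values $\sigma_j(\cdot)$ are in decreasing order. For a projection $P$ we put $P^\perp=I-P$. The distance $\dist(U,V)$ between subspaces is the norm of the difference of their orthogonal projections. The matching distance is $\md(\hat\theta,\theta)=\min_\pi\max_j|\hat\theta_{\pi(j)}-\theta_j|_\T$, over permutations $\pi$. Positive constants $c,C$ may change between occurrences. They are absolute unless we say otherwise.

For $\omega\in\C$ we write $z=e^{-2\pi\mathsf i\omega}$ and $\phi_N(\omega)=(1,z,\dots,z^{N-1})^T$. Further, $z_j=e^{-2\pi\mathsf i\theta_j}$, $Z=\diag(z_j)$, and $\Phi_N=[\phi_N(\theta_1)\cdots\phi_N(\theta_s)]$. We set $\Delta=1$ if $s=1$. The large sieve inequality \cite{AB} states that
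\begin{equation}\label{eq:sieve}
N-1/\Delta\le\sigma_s^2(\Phi_N)\le\sigma_1^2(\Phi_N)\le N+1/\Delta\qquad\text{if }N>1/\Delta.
\end{equation}

\section{Subspace identification from quantized observations}\label{sec:sub}

\begin{assumption}\label{ass:main}
In \eqref{eq:model}, the vectors $x_k\in\F^p$ are deterministic, and $\Sigma_x=\frac1n\sum_kx_kx_k^*$. The $e_k$ are independent and centered, with $\E e_ke_k^*=\nu^2I$ and $\|u^*e_k\|_{\psi_2}\le K\nu\|u\|$ for all $u$.
\end{assumption}

Random signals are handled by conditioning. If they are i.i.d.\ and subgaussian with a covariance $\Sigma$ of rank $s$, then $\frac12\Sigma\preceq\Sigma_x\preceq2\Sigma$ with probability $1-e^{-t}$ once $n\ge C(s+t)$, where $C$ depends on the subgaussian constant \cite[Theorem 4.6.1]{Ver}.

\subsection{Rectangular and triangular dithering}

Let $Q_\mu(x)=2\mu(\lfloor x/(2\mu)\rfloor+\frac12)$ act on every real coordinate of a vector. Let $\tau_k,\dot\tau_k$ be dithers whose real coordinates are independent and uniform on $[-\mu,\mu]$. We consider
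\begin{align*}
(\square)\quad&q_k=Q_\mu(y_k+\tau_k),\quad\dot q_k=Q_\mu(y_k+\dot\tau_k),\\
(\triangle)\quad&q_k=\dot q_k=Q_\mu(y_k+\tau_k+\dot\tau_k).
\end{align*}
In both cases we put
\[
\hat\Sigma=\frac1{2n}\sum_{k=1}^n(q_k\dot q_k^*+\dot q_kq_k^*),\qquad\sigma=K\nu+\mu .
\]

\begin{remark}\label{rem:sign}
The \emph{sign quantizer} of \cite{DLM} records $\mu\sign(y_k+\tau_k)$ and $\mu\sign(y_k+\dot\tau_k)$. It agrees almost surely with $(\square)$ when all real coordinates of all $y_k$ lie in $[-\mu,\mu]$, and $\hat\Sigma$ is then the estimator used there. Hence all our upper bounds hold for it, once the probability of leaving this range is added to the failure probability. That probability is at most $e^{-t}$ if $\mu\ge\max_k\|x_k\|_\infty+CK\nu\sqrt{t+\log(np)}$. The upper bounds also hold for unquantized data, with $\mu=0$.
\end{remark}

The next lemma contains all that the upper bounds use about the quantizer.

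\begin{lemma}\label{lem:noise}
Under Assumption \ref{ass:main}, let $\xi_k=q_k-x_k$ and $\dot\xi_k=\dot q_k-x_k$. For both $(\square)$ and $(\triangle)$, the pairs $(\xi_k,\dot\xi_k)$ are independent and centered. The $\psi_2$-norms of $u^*\xi_k$ and $u^*\dot\xi_k$ are at most $C\sigma\|u\|$, and $\E\xi_k\dot\xi_k^*=\varsigma I$ for a real number $\varsigma$ independent of $k$.
\end{lemma}

\begin{theorem}\label{thm:sub}
Suppose Assumption \ref{ass:main} holds, and write $\lambda_j=\lambda_j(\Sigma_x)$. Assume $\lambda_s>\lambda_{s+1}$, and let $U,\hat U$ be the leading $s$-dimensional eigenspaces of $\Sigma_x,\hat\Sigma$. For both $(\square)$ and $(\triangle)$, every $n\ge1$, and every $t\ge1$, with probability at least $1-e^{-t}$,
\[
\dist(\hat U,U)\le C\,\frac{\sigma(\sqrt{\lambda_s}+\sigma)}{\lambda_s-\lambda_{s+1}}\sqrt{\frac{p+t}{n}} .
\]
\end{theorem}

\subsection{Optimality and comparison of the two dithers}

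For rectangular dithering, the argument of \cite[Theorems 2.4 and 5.2]{DLM} gives a bound with a quantity at least $\lambda_1$ under the square root in place of $\lambda_s$, and with $p\log p$ in place of $p$. For triangular dithering, Theorem \ref{thm:sub} extends \cite[Theorem 2.10]{DLM} to signals of any rank and to noise without a density. Our lower bounds are set in the following model.

\begin{assumption}\label{ass:gauss}
The $x_k$ are i.i.d.\ centered Gaussian with covariance $\Sigma$. The noise is independent of them and Gaussian with covariance $\nu^2I$. Both are circularly symmetric if $\F=\C$, and $\sigma=\nu+\mu$. The estimator sees the output of $(\triangle)$ or of the sign quantizer, but not the dithers. For the sign quantizer we require
\[
\mu^2\ge C_0\big(\max_i\Sigma_{ii}+\nu^2\big)(t+\log(np))
\]
for all $\Sigma$ under consideration, where $C_0$ is a large absolute constant.
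\end{assumption}

\begin{theorem}\label{thm:sublow}
Let $p\ge2s$ and $\lambda>0$. Consider all $\Sigma$ that equal $\lambda$ times the projection onto an $s$-dimensional subspace $U$ and satisfy $\max_i\Sigma_{ii}\le4s\lambda/p$. Under Assumption \ref{ass:gauss} with $t=1$, for every estimator $\hat U$ there is such a $\Sigma$ for which, with probability at least $1/16$,
\[
\dist(\hat U,U)\ge c\min\Big\{1,\Big(\frac{\sigma}{\sqrt\lambda}+\frac{\sigma^2}{\lambda}\Big)\sqrt{\frac pn}\Big\}.
\]
\end{theorem}

At equal resolution, the two dithers therefore have the same minimax rate for $n\ge Cs$. The decay $1/(\lambda_s\sqrt n)$ seen for rectangular dithering in \cite[Section 4.2]{DLM} is the term $\sigma^2/\lambda$. It dominates for either dither when $\lambda_s<\sigma^2$.

\section{Performance guarantees for MUSIC in quantized DOA}\label{sec:doa}

\begin{assumption}\label{ass:doa}
Assumption \ref{ass:main} holds with $\F=\C$ and $x_k=\Phi_pa_k$, where $\theta_1,\dots,\theta_s\in\T$ are distinct and $a_k\in\C^s$. We put $\Sigma_a=\frac1n\sum_ka_ka_k^*$, which may be singular.
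\end{assumption}

Fix an integer $m\ge1$ and let $N=p-2m+2$. For $0\le i\le 2m-2$, let $S_i$ select the entries $i,\dots,i+N-1$ of a vector indexed from $0$, and put $w_i=\min\{i+1,2m-1-i\}/m^2$. These weights sum to one. Algorithm \ref{alg} requires only an eigendecomposition and the critical points of a trigonometric polynomial.

\begin{algorithm}[h]
\caption{Smoothed MUSIC with quantized measurements}\label{alg}
\begin{algorithmic}
\Require Integers $s,m$ and quantized samples $\{q_k,\dot q_k\}_{k=1}^n$.
\State 1. Form $\hat R=\sum_{i}w_iS_i\hat\Sigma S_i^*$.
\State 2. Compute the projection $\hat P$ onto the leading $s$-dimensional eigenspace of $\hat R$.
\Ensure The locations $\hat\theta$ of the $s$ smallest local minima of $F(\omega)=\|\hat P^\perp\phi_N(\omega)\|^2$ on $\T$.
\end{algorithmic}
\end{algorithm}

\subsection{Arbitrary configurations}

We begin with a deterministic statement.

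\begin{theorem}\label{thm:music}
Let $\vartheta\in(0,1)$, and let $N,h$ be integers with $\vartheta N\le h\le N-s$. Put $\alpha=\sigma_s(\Phi_{N-h})$. Let $P$ project onto the range of $\Phi_N$, and let $\hat P$ be any orthogonal projection of rank $s$ with
\[
\|\hat P^\perp\Phi_N\|\le c\,\vartheta\alpha\min\{1,h\Delta\}\frac{\sqrt N}{\sigma_1(\Phi_N)} .
\]
Then the $s$ smallest local minima of $F$ can be labeled so that, for every $j$,
\[
|\hat\theta_j-\theta_j|_\T\le\frac{3\|\hat P^\perp\phi_N(\theta_j)\|}{d_j},\qquad\text{where}\quad d_j:=\|P^\perp\phi_N'(\theta_j)\|\ge\frac{h\alpha}2 .
\]
\end{theorem}

The number $d_j$ is the one that appears in the Cram\'er--Rao bound \cite{SN}. The integer $h$ is used only in the analysis.

Smoothing replaces $\Sigma_a$ by
\[
B=\sum_iw_iZ^i\Sigma_aZ^{-i},
\]
which satisfies $\lambda_s(B)\ge\lambda_s(\Sigma_a)$. Suppose that $B$ is invertible, and let $\chi$ be the least number with $\diag((\Sigma_a)_{jj})\preceq\chi B$. Define
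\[
\Lambda=\lambda_s(B)\,\sigma_s^2(\Phi_{N-h}),\qquad\varkappa=\frac{\sigma_1(\Phi_p)}{\sqrt p},\qquad\gamma=\min\{\rank\Sigma_a,\ \varkappa^2\chi\},
\]
\[
\eps(u)=\Big(\frac{\sigma\sqrt\gamma}{\sqrt\Lambda}+\frac{\sigma^2}{\Lambda}\Big)\sqrt{\frac un}.
\]
Here $\Lambda$ is a lower bound for the $s$-th eigenvalue of the smoothed signal covariance. Both $\varkappa^2$ and $\gamma$ lie in $[1,s]$.

\begin{theorem}\label{thm:main}
For each $\vartheta\in(0,1)$ there are $c,C>0$ such that the following holds. Suppose Assumption \ref{ass:doa} holds, $m,h\ge\vartheta p$, $N-h\ge s$, and $B$ is invertible. If $t\ge1$ and
\begin{equation}\label{eq:threshold}
\eps(t+\log p)\le c\min\{1,p\Delta\}/\varkappa,
\end{equation}
then for both $(\square)$ and $(\triangle)$, with probability at least $1-e^{-t}$, the output of Algorithm \ref{alg} satisfies
\[
\md(\hat\theta,\theta)\le\frac Cp\,\eps(t+\log s).
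\]
\end{theorem}

\subsection{Well-separated and clustered sources}

Given $\rho>0$, we write $\kappa=\min\{s,\max_j(\Sigma_a)_{jj}/\rho\}$.

\begin{corollary}\label{cor:sep}
Suppose Assumption \ref{ass:doa} holds. Let $\delta\in(0,1]$, $p\ge40/\delta$, and assume either
\begin{enumerate}[(i)]
\item $\Delta\ge(2+\delta)/p$, $\min_j(\Sigma_a)_{jj}\ge\rho$, and $m=\lfloor p/4\rfloor+1$; or
\item $\Delta\ge(1+\delta)/p$, $\Sigma_a\succeq\rho I$, and $m=\lceil\delta p/16\rceil$.
\end{enumerate}
Put $x=\sigma^2/(\rho p)$. If $t\ge1$ and $n\ge C(x+x^2)(t+\log p)$, then with probability at least $1-e^{-t}$,
\[
\md(\hat\theta,\theta)\le\frac Cp\sqrt{\frac{(x+x^2)(t+\log s)}{n}} .
\]
The constant $C$ depends only on $\delta$ in case (i), and only on $\delta,\kappa$ in case (ii).
\end{corollary}

For $0<\Delta\le1/p$, let $\Theta(\ell,\Delta)$ consist of all configurations of $s$ points that have separation at least $\Delta$ and are unions of $\ell$ sets, each with separation at least $16\ell/p$. This allows many clusters of up to $\ell$ sources. Put
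\[
\Lambda_\ell=\rho p(p\Delta)^{2\ell-2},\qquad\eps_\ell(u)=\Big(\frac{\sigma}{\sqrt{\Lambda_\ell}}+\frac{\sigma^2}{\Lambda_\ell}\Big)\sqrt{\frac un}.
\]

\begin{corollary}\label{cor:cluster}
Suppose Assumption \ref{ass:doa} holds with $\theta\in\Theta(\ell,\Delta)$, $\Sigma_a\succeq\rho I$, and $p\ge16\ell$. Let $m=\lceil p/16\rceil$. There are $c,C>0$ depending only on $\ell,\kappa$ such that, if $t\ge1$ and $\eps_\ell(t+\log p)\le c\,p\Delta$, then with probability at least $1-e^{-t}$,
\[
\md(\hat\theta,\theta)\le C\,\eps_\ell(t+\log s)/p .
\]
\end{corollary}

The choices of $m$ above are explicit, and Algorithm \ref{alg} does not use $\ell$, $\Delta$, $\rho$, or $\sigma$.

\subsection{Lower bounds}

\begin{theorem}\label{thm:doalow}
Let $\ell\le s$, $p\ge32\ell s$, $\Delta\le1/p$, and $1\le t\le n$. Consider Assumption \ref{ass:gauss} with $\Sigma=\Phi_pD\Phi_p^*$, where $\theta\in\Theta(\ell,\Delta)$ and $\rho I\preceq D\preceq3\rho I$. For every estimator $\hat\theta$ there is such a pair $(\theta,D)$ for which
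\[
\P\Big(\md(\hat\theta,\theta)\ge c_\ell\min\{\Delta,\ \eps_\ell(t)/p\}\Big)\ge e^{-t}/8,
\]
where $c_\ell>0$ depends only on $\ell$.
\end{theorem}

Assume $C(s+t)\le n$, so that the empirical amplitude covariance is comparable to $D$. Then the error in Corollary \ref{cor:cluster} is optimal for $t\ge\log s$, and its condition on $n$ is necessary, up to constants, for $t\ge\log p$. Taking $\ell=1$ and $\Delta=1/p$ gives the same conclusions for Corollary \ref{cor:sep}. With $x=\sigma^2/(\rho p)$, the number of snapshots needed to locate all sources within a small fraction of $\Delta$ is thus governed by
\[
\Big(\frac{x}{(p\Delta)^{2\ell}}+\frac{x^2}{(p\Delta)^{4\ell-2}}\Big)t .
\]
For $\ell=2$ the exponents are $4$ and $6$. In \cite[Section 4.5]{DLM} these arise for triangular and rectangular dithering, respectively. We see that both occur for both dithers, at high and at low signal-to-noise ratio. In particular, the exponent of about $1.7$ fitted there to simulations cannot hold uniformly over our class as $\Delta\to0$.

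\subsection{Two bits per complex sample}

The second dither in $(\square)$ serves only to remove a bias on the diagonal of $\hat\Sigma$. One can avoid the diagonal by correlating two halves of the array, as in instrumental variable methods \cite{VSO}.

\begin{theorem}\label{thm:single}
Let $p$ be even. Suppose Assumption \ref{ass:doa} holds, except that $\E e_ke_k^*$ may be any diagonal matrix. Record only $q_k=Q_\mu(y_k+\tau_k)$, and split it into halves $q_k^{(1)},q_k^{(2)}$. Run Algorithm \ref{alg} on $\hat\Sigma=\frac1n\sum_kq_k^{(1)}(q_k^{(2)})^*$, using left singular vectors in Step 2. Then Theorem \ref{thm:main} holds with $p/2$ in place of $p$ and with $\log p$ in place of $\log s$.
\end{theorem}

By Remark \ref{rem:sign}, this applies to a single sign bit for each real and each imaginary part.

\begin{remark}\label{rem:open}
Some questions remain. At fixed confidence, our bounds differ by $\sqrt{\log s}$ in the error and by $\log p$ in the threshold for $n$. We do not determine the minimax error below that threshold, nor the best dependence on $\ell$ and $\kappa$. If $\nu\ge\mu$, the proofs of the lower bounds apply to unquantized data and hence to every quantizer. If $\nu\ll\mu$, they concern only the quantizers of Assumption \ref{ass:gauss}.
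\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:noise}}

Fix $y\in\R$, and let $\tau,\dot\tau$ be independent and uniform on $[-\mu,\mu]$. We have $\E Q_\mu(y+\tau)=y$, because $\E\lfloor x+V\rfloor=x$ for $V$ uniform on $[0,1]$. For each output level $q$,
\begin{equation}\label{eq:spline}
\P\big(Q_\mu(y+\tau+\dot\tau)=q\big)=b\Big(\frac{q-y}{2\mu}\Big),\qquad
b(x)=\begin{cases}\frac34-x^2,&|x|\le\frac12,\\ \frac12(\frac32-|x|)_+^2,&|x|>\frac12.\end{cases}
\end{equation}
This law has mean $y$ and variance $\mu^2$ for every $y$; see also \cite{GS}.

Given $y_k$, the real coordinates of $q_k-y_k$ are therefore independent, centered, and bounded by $3\mu$. The same holds for $\dot q_k-y_k$. Since $\xi_k=e_k+(q_k-y_k)$, Hoeffding's inequality gives the $\psi_2$-bounds. The quantization errors are uncorrelated with $e_k$. Under $(\square)$ the two errors are conditionally independent, so $\varsigma=\nu^2$. Under $(\triangle)$ we get $\varsigma=\nu^2+\mu^2$ if $\F=\R$, and $\varsigma=\nu^2+2\mu^2$ if $\F=\C$. \qed

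\medskip
We record a consequence. Let $X$ and $\Xi$ have columns $x_k$ and $(\xi_k+\dot\xi_k)/2$. Then
\begin{equation}\label{eq:decomp}
\hat\Sigma-\varsigma I=\Sigma_x+\tfrac1n(\Xi X^*+X\Xi^*)+H_0,\qquad H_0=\frac1{2n}\sum_k(\xi_k\dot\xi_k^*+\dot\xi_k\xi_k^*)-\varsigma I.
\end{equation}
For unit vectors $v,v'\in\F^p$, $b\in\F^n$ and all $u\ge1$, the inequalities of Hoeffding and Bernstein \cite[Chapter 2]{Ver} give
\begin{equation}\label{eq:moments}
\|v^*\Xi b\|_{L^u}\le C\sigma\sqrt u,\qquad\|v^*H_0v'\|_{L^u}\le C\sigma^2\big(\sqrt{u/n}+u/n\big).
\end{equation}
We pass from moments to tails by $\P(|Y|>e\|Y\|_{L^u})\le e^{-u}$.

\subsection{Proof of Theorem \ref{thm:sub}}

Write $X=\sqrt n\,\Sigma_x^{1/2}V^*$ with $\|V\|\le1$, and put $G=n^{-1/2}\Xi V$ and $M=\Sigma_x^{1/2}+G$. Completing the square in \eqref{eq:decomp} gives
\[
\hat\Sigma-\varsigma I=MM^*+(H_0-GG^*).
\]
Let $d=p+t$. By \eqref{eq:moments} and a union bound over nets of the unit sphere, with probability at least $1-e^{-t}$,
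\[
\|G\|\le C\sigma\sqrt{d/n},\qquad\|H_0\|\le C\sigma^2(\sqrt{d/n}+d/n).
\]
Put $g=\lambda_s-\lambda_{s+1}$ and $\eps=\sigma(\sqrt{\lambda_s}+\sigma)g^{-1}\sqrt{d/n}$. Since $\dist\le1$, we may assume that $\eps$ is below a small absolute constant.

The singular value gap $g_0=\sqrt{\lambda_s}-\sqrt{\lambda_{s+1}}$ is at least $g/(2\sqrt{\lambda_s})$. Hence $\|G\|\le C\eps g_0\le g_0/4$. By Wedin's theorem \cite{Wedin}, the leading left singular space of $M$ is within $C\|G\|/g_0\le C\eps$ of $U$. Weyl's inequality gives
\[
\sigma_s^2(M)-\sigma_{s+1}^2(M)\ge\frac{g_0}2\cdot\frac{\sqrt{\lambda_s}}2\ge\frac g8 .
\]
Finally, $\sigma^2d/n\le\eps^2g^2/\lambda_s\le\eps^2g$, so $\|H_0-GG^*\|\le C\eps g$. By the Davis--Kahan theorem \cite{DK}, $\hat U$ is within $C\eps$ of the leading eigenspace of $MM^*$. \qed

\subsection{Proof of Theorem \ref{thm:music}}

Write $\Phi=\Phi_N$ and $\phi=\phi_N$, and put
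\[
\beta=\min\{1,h\Delta\},\qquad\varkappa_N=\sigma_1(\Phi)/\sqrt N\ge1,\qquad T=\alpha\beta/\varkappa_N .
\]
We decompose $\phi(\omega)=\Phi f(\omega)+v(\omega)$, where $f=\Phi^\dagger\phi$ and $v=P^\perp\phi$ are entire functions. Let $f_{-j}$ be $f$ with its $j$-th entry set to zero.

\begin{lemma}\label{lem:noiseless}
\begin{enumerate}[(a)]
\item We have $d_j\ge h\alpha/2$. For real $\omega$,
\[
\|f(\omega)\|\le1+\frac{8\|v(\omega)\|}T,\qquad\|v(\omega)\|\ge\frac{\alpha}{4\varkappa_N}\min\big\{1,\ h\min_j|\omega-\theta_j|_\T\big\}.
\]
\item There is an absolute $c_0\in(0,1)$ such that, at every complex $\omega$ with $|\omega-\theta_j|\le c_0\beta/N$,
\[
\|f_{-j}\|\le\frac{6\|v\|}T,\qquad|f_j-1|\le\frac14+\frac{6\|v\|}T,\qquad\frac{\|v\|}2\le|\omega-\theta_j|\,|f_j|\,d_j\le2\|v\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le i\le h$, let $J_i$ select $N-h$ consecutive entries starting at $i$. Then $(J_i-z^iJ_0)\phi(\omega)=0$, that is,
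\[
\Phi_{N-h}(Z^i-z^iI)f=-(J_i-z^iJ_0)v.
\]
It follows that
\begin{equation}\label{eq:shift}
\sum_l|z_l^i-z^i|^2|f_l|^2\le(1+|z|^i)^2\|v\|^2/\alpha^2 .
\end{equation}
For real $\omega$ with $|\omega|\le\frac12$ we have
\begin{equation}\label{eq:avg}
\frac1h\sum_{i=1}^h|1-z^i|^2\ge\min\{1,h|\omega|\}^2 .
\end{equation}
Indeed, if $h|\omega|\le\frac12$, then $|1-z^i|\ge4i|\omega|$. Otherwise $\sum_{i=1}^h\cos(2\pi i\omega)\le1/(4|\omega|)\le h/2$. Also, since $v\perp\phi(\theta_j)$,
\begin{equation}\label{eq:fj}
\big|f_j-\phi(\theta_j)^*\phi(\omega)/N\big|\le\varkappa_N\|f_{-j}\| .
\end{equation}

(a) Averaging \eqref{eq:shift} over $i$ gives, for real $\omega$,
\begin{equation}\label{eq:key}
\sum_l\min\{1,h|\omega-\theta_l|_\T\}^2|f_l|^2\le4\|v\|^2/\alpha^2 .
\end{equation}
Divide by $|\omega-\theta_j|^2$ and let $\omega\to\theta_j$. Since $f_j\to1$, we get $d_j\ge h\alpha/2$.

If $\theta_j$ is a source nearest to $\omega$, all other sources are at distance at least $\Delta/2$. Then \eqref{eq:key} gives $\|f_{-j}\|\le4\|v\|/(\alpha\beta)$, and \eqref{eq:fj} gives the bound on $\|f\|$. The last claim is clear if $\|v\|\ge\sqrt N/2$, because $\alpha\le\sqrt N$. Otherwise $\|\Phi f\|\ge\sqrt N/2$, so $\|f\|\ge1/(2\varkappa_N)$, and the claim follows from \eqref{eq:key}.

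(b) For small $c_0$ we have $|z^i-z_j^i|\le\beta/4$ for all $0\le i\le N$. By \eqref{eq:avg} and the triangle inequality, $\frac1h\sum_{i=1}^h|z_l^i-z^i|^2\ge\beta^2/4$ for $l\ne j$. So \eqref{eq:shift} gives $\|f_{-j}\|\le6\|v\|/(\alpha\beta)$. Together with \eqref{eq:fj}, this proves the first two claims.

For the third, we may assume $\omega\neq\theta_j$. Define the matrix $\mathcal I$ by $(\mathcal Iy)_i=\sum_{i'<i}z_j^{\,i-1-i'}y_{i'}$. Then $\|\mathcal I\|\le N$ and
\[
\mathcal I\phi(\omega)=\frac{\phi(\omega)-\phi(\theta_j)}{z-z_j},\qquad\mathcal I\phi(\theta_j)=\frac{\phi'(\theta_j)}{-2\pi\mathsf iz_j}.
\]
In particular $P^\perp\mathcal I\phi(\theta_l)=0$ for $l\ne j$. Applying $P^\perp\mathcal I$ to $\phi=\Phi f+v$ yields
\[
v-(z-z_j)P^\perp\mathcal Iv=\frac{z-z_j}{-2\pi\mathsf iz_j}\,f_j\,P^\perp\phi'(\theta_j).
\]
For small $c_0$, we have $N|z-z_j|\le\frac14$ and $|z-z_j|/(2\pi|\omega-\theta_j|)\in[0.9,1.1]$. Taking norms finishes the proof.
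\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:music}]
Put $c_1=c_0\vartheta/48$ and $r_j=c_1T/d_j$. By Lemma \ref{lem:noiseless}(a), $r_j\le c_0\beta/N\le\Delta$. Let $\eta=\|\hat P^\perp\Phi\|$. We choose the constant in the theorem so that
\[
\eta\le10^{-5}c_1T=10^{-5}r_jd_j .
\]
The intervals $I_j=\{\omega:|\omega-\theta_j|_\T\le r_j/1000\}$ are disjoint. Since $P$ and $\hat P$ have equal rank, $\|\hat PP^\perp\|=\|\hat P^\perp P\|\le\eta/\alpha\le\frac14$. Hence $\|\hat P^\perp y\|\ge\frac34\|y\|$ whenever $Py=0$. We study
\[
\hat v=\hat P^\perp\phi=\hat P^\perp v+\hat P^\perp\Phi f,\qquad F=\|\hat v\|^2 .
\]

\emph{Step 1: $F>\eta^2$ outside the interiors of the $I_j$.} For real $\omega$, Lemma \ref{lem:noiseless}(a) gives
\[
\|\hat v\|\ge\tfrac34\|v\|-\eta(1+8\|v\|/T)\ge\tfrac12\|v\|-\eta .
\]
So $F(\omega)\le\eta^2$ implies $\|v\|\le4\eta$. By part (a) again, some $\theta_j$ is within $16\eta\beta/(Th)\le c_0\beta/N$ of $\omega$. Part (b) then gives $|f_j|\ge\frac12$ and $|\omega-\theta_j|_\T\le16\eta/d_j<r_j/1000$.

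\emph{Step 2: $F$ is strongly convex on $I_j$.} On the complex disc $|\omega-\theta_j|\le r_j$, part (b) gives $\|v\|\le2c_1T|f_j|$ and thus $|f_j|\le\frac54+12c_1|f_j|$. Therefore, on this disc,
\[
|f_j|\le2,\qquad\|v\|\le4r_jd_j,\qquad\|f\|\le3,\qquad\|\hat v\|\le5r_jd_j .
\]
Cauchy's estimates give $\|f'(\theta_j)\|\le3/r_j$, and $\|\hat v''\|\le40d_j/r_j$ on $I_j$. The first bound shows that
\[
\tfrac34d_j-3\eta/r_j\le\|\hat v'(\theta_j)\|\le d_j+3\eta/r_j .
\]
On $I_j$ we conclude that $d_j/2\le\|\hat v'\|\le2d_j$ and $\|\hat v\|\le\eta+r_jd_j/500\le r_jd_j/400$. Hence
\[
F''\ge2\|\hat v'\|^2-2\|\hat v\|\|\hat v''\|\ge d_j^2/4 .
\]

Since $F(\theta_j)\le\eta^2$, each $I_j$ contains exactly one local minimum $\hat\theta_j$ of $F$. It is interior and has value at most $\eta^2$. All other local minima have larger values. Finally, strong convexity gives $F(\theta_j)\ge d_j^2|\hat\theta_j-\theta_j|_\T^2/8$.
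\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:single}}

Constants in this section may depend on $\vartheta$. Let $\Phi=\Phi_N$, $\alpha=\sigma_s(\Phi_{N-h})$, $A=[a_1\cdots a_n]$, and $L=t+\log p$. Since $S_i\Phi_p=\Phi Z^i$, the decomposition \eqref{eq:decomp} gives
\begin{equation}\label{eq:R}
\hat R-\varsigma I=R+\Gamma\Phi^*+\Phi\Gamma^*+H,
\end{equation}
where
\[
R=\Phi B\Phi^*,\qquad\Gamma=\frac1n\sum_iw_iS_i\Xi A^*Z^{-i},\qquad H=\sum_iw_iS_iH_0S_i^* .
\]

\begin{lemma}\label{lem:smooth}
Assume $\eps(L)\le1$. With probability at least $1-e^{-t}/2$,
\begin{equation}\label{eq:event}
\|\Gamma B^{-1/2}\|\le C\eps(L)\sqrt\Lambda,\qquad\|H\|\le C\eps(L)\Lambda .
\end{equation}
Moreover, for fixed $y\in\C^N$, $g\in\C^s$, and $1\le u\le L$, the $L^{2u}$-norms of $\|B^{-1/2}\Gamma^*y\|$, $\|Hy\|$, and $\|\Gamma g\|$ are respectively at most
\[
C\eps(u)\sqrt\Lambda\,\|y\|,\qquad C\eps(u)\Lambda\|y\|,\qquad C\eps(u)\sqrt\Lambda\,\|B^{1/2}g\| .
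\]
\end{lemma}

\begin{proof}
All integrals are over $\T$. Put $\hat w(\omega)=\sum_iw_iz^i=m^{-2}(\sum_{i<m}z^i)^2$. Then
\begin{equation}\label{eq:fejer}
\int|\hat w|=\frac1m,\qquad\sum_j|\hat w(\omega-\theta_j)|=\frac{\|\Phi_m^*\phi_m(\omega)\|^2}{m^2}\le C\varkappa^2 .
\end{equation}
Let $W(\omega)=\diag(\hat w(\omega-\theta_j))$. By Parseval's identity and $w_i\le1/m$,
\begin{equation}\label{eq:pars}
\int\|A^*W(\omega)g\|^2d\omega=\sum_iw_i^2\|A^*Z^{-i}g\|^2\le\frac nm\,g^*Bg .
\end{equation}
From $S_i=\int z^i\phi_N(\omega)\phi_p(\omega)^*d\omega$ we obtain
\[
\Gamma=\frac1n\int\phi_N(\omega)\,\phi_p(\omega)^*\Xi A^*W(\omega)\,d\omega,\qquad
H=\iint\phi_N(\omega)\,\zeta(\omega,\omega')\,\hat w(\omega-\omega')\,\phi_N(\omega')^*d\omega\,d\omega',
\]
where $\zeta(\omega,\omega')=\phi_p(\omega)^*H_0\phi_p(\omega')$. Write $\hat y(\omega)=\phi_N(\omega)^*y$, so that $\int|\hat y|^2=\|y\|^2$.

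\emph{The matrix $H$.} The inequalities of Bessel and Cauchy--Schwarz, with \eqref{eq:fejer}, give
\begin{equation}\label{eq:H}
\|Hy\|^2\le\frac1m\iint|\zeta(\omega,\omega')|^2\,|\hat w(\omega-\omega')|\,|\hat y(\omega')|^2d\omega\,d\omega' .
\end{equation}

\emph{The matrix $\Gamma$.} We claim that there are at most $s$ deterministic unit vectors $b_j\in\C^n$, and deterministic weights $\psi_j(\omega)\ge0$ with $\sum_j\psi_j(\omega)\le C\gamma$, such that
\begin{equation}\label{eq:G}
\|B^{-1/2}\Gamma^*y\|^2\le\frac1{nm}\int|\hat y(\omega)|^2\sum_j\psi_j(\omega)|\phi_p(\omega)^*\Xi b_j|^2d\omega .
\end{equation}
It suffices to bound $|y^*\Gamma g|^2$ when $g^*Bg=1$.

If $\gamma=\rank\Sigma_a$, let the $b_j$ be an orthonormal basis of the range of $A^*$, and let $\psi_j=1$. Then \eqref{eq:G} follows from Cauchy--Schwarz and \eqref{eq:pars}.

Otherwise, let $b_j$ be the normalized $j$-th column of $A^*$, whose norm is $\sqrt{n(\Sigma_a)_{jj}}$. Cauchy--Schwarz in $(\omega,j)$ with weight $|\hat w(\omega-\theta_j)|$ gives
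\[
|y^*\Gamma g|^2\le\frac1n\Big(\int|\hat y|^2\sum_j|\hat w(\omega-\theta_j)||\phi_p^*\Xi b_j|^2\Big)\cdot\frac1m\sum_j(\Sigma_a)_{jj}|g_j|^2 .
\]
The last sum is at most $\chi$. So \eqref{eq:G} holds with $\psi_j=\chi|\hat w(\omega-\theta_j)|$, and \eqref{eq:fejer} bounds $\sum_j\psi_j$.

\emph{Conclusion.} By the definition of $\eps(u)\le1$,
\[
\sigma\sqrt{\gamma u/n}\le\eps(u)\sqrt\Lambda,\qquad\sigma^2(\sqrt{u/n}+u/n)\le2\eps(u)\Lambda .
\]
The first two moment bounds follow from \eqref{eq:G}, \eqref{eq:H}, Minkowski's inequality, \eqref{eq:moments}, and $p/m\le C$. For the third, use $\|\Gamma g\|^2\le n^{-2}\int|\phi_p^*\Xi A^*Wg|^2$ and \eqref{eq:pars} in the same way.

The functions $\zeta$ and $\phi_p^*\Xi b_j$ are trigonometric polynomials of degree less than $p$ in each variable. By Bernstein's inequality for derivatives, their suprema are at most four times their maxima on a grid with $Cp$ points per variable. So \eqref{eq:moments} and a union bound give, with probability at least $1-e^{-t}/2$,
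\[
\sup|\zeta|\le Cp\sigma^2(\sqrt{L/n}+L/n),\qquad\max_j\sup|\phi_p^*\Xi b_j|\le C\sigma\sqrt{pL}.
\]
Inserting these in \eqref{eq:H} and \eqref{eq:G} proves \eqref{eq:event}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on the event \eqref{eq:event}, write $\eps=\eps(L)$, and take $c$ in \eqref{eq:threshold} small.

\emph{Step 1: a uniform bound.} Completing the square in \eqref{eq:R},
\[
\hat R-\varsigma I=MM^*+H',\qquad M=\Phi B^{1/2}+\Gamma B^{-1/2},\qquad H'=H-\Gamma B^{-1}\Gamma^* .
\]
We have $\sigma_s(M)\ge\sqrt\Lambda/2$ and $\|H'\|\le C\eps\Lambda\le\Lambda/2$. Since $MM^*\succeq0$ has rank $s$, Weyl's inequality gives $\|\hat P^\perp(\hat R-\varsigma I)\|\le\|H'\|$. Hence $\|\hat P^\perp M\|\le2\|H'\|/\sigma_s(M)$, and
\begin{equation}\label{eq:unif}
\|\hat P^\perp\Phi B^{1/2}\|\le C\eps\sqrt\Lambda\le\sqrt\Lambda,\qquad\|\hat P^\perp\Phi\|\le C\eps\alpha .
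\end{equation}
As $N\ge h\ge\vartheta p$, condition \eqref{eq:threshold} implies the hypothesis of Theorem \ref{thm:music}. Therefore
\begin{equation}\label{eq:reduce}
\md(\hat\theta,\theta)\le\frac C{p\alpha}\max_j\|\hat P^\perp\phi_N(\theta_j)\| .
\end{equation}
Together with \eqref{eq:unif}, this gives $\md(\hat\theta,\theta)\le C\eps(L)/p$.

\emph{Step 2: from $\log p$ to $\log s$.} Fix $j$. Let $y_0=\phi_N(\theta_j)$ and $y_{i+1}=R^\dagger y_i$, so that $Ry_{i+1}=y_i$. Here $y_1$ is the $j$-th column of $\Phi(\Phi^*\Phi)^{-1}B^{-1}$, and $\|R^\dagger\|\le1/\Lambda$. Thus
\[
\|y_{i+1}\|\le\frac{\Lambda^{-i}}{\alpha\lambda_s(B)}=\alpha\Lambda^{-i-1},\qquad
\|B^{1/2}\Phi^*y_{i+1}\|^2\le\Lambda^{-2i}(B^{-1})_{jj}\le\alpha^2\Lambda^{-2i-1}.
\]
Apply $\hat P^\perp$ to \eqref{eq:R} evaluated at $y_{i+1}$. Since $\hat P^\perp$ commutes with $\hat R$, Step 1 gives
\[
\|\hat P^\perp y_i\|\le\frac\Lambda2\|\hat P^\perp y_{i+1}\|+Y_i,
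\]
where
\[
Y_i=\|\Gamma\Phi^*y_{i+1}\|+\sqrt\Lambda\,\|B^{-1/2}\Gamma^*y_{i+1}\|+\|Hy_{i+1}\| .
\]
Iterating, $\|\hat P^\perp y_0\|\le Y:=\sum_{i\ge0}(\Lambda/2)^iY_i$. The vectors $y_i$ are deterministic. So Lemma \ref{lem:smooth} with $u=t+\log s$ gives $\|Y_i\|_{L^{2u}}\le C\eps(u)\alpha\Lambda^{-i}$, and hence $\|Y\|_{L^{2u}}\le C\eps(u)\alpha$. It follows that $Y\le C\eps(u)\alpha$ outside an event of probability $e^{-2u}\le e^{-t}/(2s)$. A union bound over $j$ and \eqref{eq:reduce} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
The two halves of $x_k$ are $\Phi_{p/2}a_k$ and $\Phi_{p/2}Z^{p/2}a_k$. By the proof of Lemma \ref{lem:noise}, $\E\xi_k\xi_k^*$ is diagonal, so the halves of $\xi_k$ are uncorrelated. Thus \eqref{eq:moments} holds for each half and for $H_0=\frac1n\sum_k\xi_k^{(1)}(\xi_k^{(2)})^*$. Define $\Gamma_1,\Gamma_2$ from the two halves as $\Gamma$ was defined from $\Xi$. Then
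\[
\hat R=M_1M_2^*+H',\qquad M_1=\Phi B^{1/2}+\Gamma_1B^{-1/2},\qquad M_2=\Phi Z^{p/2}B^{1/2}+\Gamma_2B^{-1/2},
\]
with $H'=H-\Gamma_1B^{-1}\Gamma_2^*$. The proof of \eqref{eq:event} applies to $\Gamma_1$, $\Gamma_2$, and $H$. Since $\|\hat P^\perp\hat R\|=\sigma_{s+1}(\hat R)\le\|H'\|$, we get $\|\hat P^\perp M_1\|\le2\|H'\|/\sigma_s(M_2)$. This gives \eqref{eq:unif}, and we conclude as in Step 1.
\end{proof}

\subsection{Proof of Corollaries \ref{cor:sep} and \ref{cor:cluster}}

In each case we bound $\Lambda$, $\varkappa$, and $\gamma$, and then apply Theorem \ref{thm:main}. If $\Sigma_a\succeq\rho I$, then $B\succeq\rho I$ and $\gamma\le\varkappa^2\kappa$.

\begin{proof}[Proof of Corollary \ref{cor:sep}]
In both cases $\varkappa^2\le2$ by \eqref{eq:sieve}.

In case (i), take $h=\lceil\delta p/40\rceil\le\delta p/20$. We have $N\ge p/2$ and $s\le1/\Delta\le p/2-\delta p/6$, so $\sigma_s^2(\Phi_{N-h})\ge\delta p/10$. The matrix $B$ is the entrywise product of $\Sigma_a$ with $G=(\sum_iw_iz_j^i\bar z_l^{\,i})_{j,l}$. At least $2m-2h\ge p/2-\delta p/10$ consecutive weights are at least $h/m^2$. Hence \eqref{eq:sieve} gives
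\[
G\succeq\frac h{m^2}\cdot\frac{\delta p}{15}\,I\succeq c\delta^2I .
\]
By the Schur product theorem, $B\succeq c\delta^2\diag((\Sigma_a)_{jj})$. Thus $\gamma\le C\delta^{-2}$ and $\Lambda\ge c\delta^3\rho p$.

In case (ii), take $h=m$. Then $N-h\ge p-3\delta p/16-1$ and $s\le1/\Delta\le p-\delta p/2$. So $\Lambda\ge\delta\rho p/4$ by \eqref{eq:sieve}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cluster}]
Take $h=m$, so that $N_0:=N-h\ge p/2\ge s$. Write $\theta$ as a disjoint union of sets $\theta^{(1)},\dots,\theta^{(\ell)}$, each with separation at least $16\ell/p$. Summing \eqref{eq:sieve} over these sets gives $\varkappa^2\le2\ell$. It remains to show that
\begin{equation}\label{eq:vander}
\sigma_s^2(\Phi_{N_0})\ge c_\ell\,p(p\Delta)^{2\ell-2}.
\end{equation}
Bounds of this type are known \cite{LL}. We give a proof for our class by filtering, in the spirit of \cite{Haraux}. We may assume that all $\ell$ sets are nonempty, since fewer sets give a stronger bound.

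Let $M=\lfloor N_0/\ell\rfloor\ge p/(4\ell)\ge4$. Each $\theta^{(r)}$ has separation at least $4/M$. Let $P_r$ project onto the span of the vectors $\phi_M(\theta_j)$ with $\theta_j\in\theta^{(r)}$. Lemma \ref{lem:noiseless}(a), with $M$ and $\lfloor M/2\rfloor$ in place of $N$ and $h$, and \eqref{eq:sieve} give
\[
\|P_r^\perp\phi_M(\theta_j)\|^2\ge cM(M\Delta)^2\qquad\text{for }\theta_j\notin\theta^{(r)} .
\]
For $g\in\C^M$, define a filter by $(T_gy)_i=\sum_{i'<M}\bar g_{i'}y_{i+i'}$. It shortens a vector by $M-1$ entries and multiplies $\phi(\omega)$ by $g^*\phi_M(\omega)$. If $g$ runs through an orthonormal basis of the range of $P_r^\perp$, then $\sum_g\|T_gy\|^2\le M\|y\|^2$ by Bessel's inequality.

Apply one such filter for each $r=2,\dots,\ell$ to $y=\Phi_{N_0}a$, where $a\in\C^s$. Only the sources in $\theta^{(1)}$ survive, and at least $M$ entries remain. Using \eqref{eq:sieve} and summing over all choices of filters,
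\[
M^{\ell-1}\|\Phi_{N_0}a\|^2\ge\frac M2\sum_{\theta_j\in\theta^{(1)}}|a_j|^2\prod_{r=2}^\ell\|P_r^\perp\phi_M(\theta_j)\|^2 .
\]
The same holds with any other set in the role of $\theta^{(1)}$. Adding these $\ell$ inequalities proves \eqref{eq:vander}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:sublow} and \ref{thm:doalow}}

For the sign quantizer, we modify the experiment by clipping each real coordinate of $y_k$ to $[-\mu/2,\mu/2]$ before dithering. If $C_0$ is large, the Gaussian tail bound shows that this changes the law of the whole sample by at most $e^{-t}/8$ in total variation. Let $P_\Sigma$ be the law of one quantized snapshot after this modification, and write $\Hel(P,P')=\|\sqrt P-\sqrt{P'}\|_{L^2}$.

\begin{lemma}\label{lem:info}
\begin{enumerate}[(a)]
\item For any coupling $(x,x')$ of signals with covariances $\Sigma,\Sigma'$, we have $\Hel^2(P_\Sigma,P_{\Sigma'})\le C\,\E\|x-x'\|^2/\sigma^2$.
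\item If $\Sigma$ and $\Sigma'$ have the same diagonal, then $\Hel^2(P_\Sigma,P_{\Sigma'})\le C\|\Sigma-\Sigma'\|_F^2/\sigma^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\C^p$ with $\R^{2p}$. This preserves equality of diagonals and does not increase Frobenius norms. We first reduce to a Gaussian input $x$ passed through a product channel $k(q|x)=\prod_ik_0(q_i|x_i)$ with
\begin{equation}\label{eq:fisher}
\int\frac{(\partial_xk_0(q|x))^2}{k_0(q|x)}\,dq\le\frac C{\sigma^2}\qquad\text{for almost every }x\in\R .
\end{equation}
For discrete outputs the integral is a sum.

If $\nu\ge\mu$, data processing lets us replace the quantized snapshot by $y$. The Gaussian noise channel has Fisher information at most $2/\nu^2$.

If $\nu<\mu$, we regard $y$ as the input, using the same noise under both hypotheses. For $(\triangle)$, the function in \eqref{eq:spline} satisfies $(b')^2\le2b$, and at most three outputs are possible. So the information is at most $3/(2\mu^2)$. For two clipped signs it is $2/(\mu^2-x^2)$ when $|x|<\mu/2$, and zero when $|x|>\mu/2$.

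Convolving $k_0$ in $x$ with a narrow Gaussian preserves \eqref{eq:fisher}, by Cauchy--Schwarz. By approximation we may thus assume that $k_0$ is positive and smooth in $x$, with bounded derivatives.

(a) By \eqref{eq:fisher}, the map $x\mapsto\sqrt{k_0(\cdot|x)}$ is $C/\sigma$-Lipschitz into $L^2$. The claim follows because $\Hel^2$ is subadditive over products and jointly convex.

(b) Let $E$ be the difference of the two real input covariances, which has zero diagonal. Interpolate them linearly. Let $x_u$ be the resulting Gaussian input and $P_u(q)=\E k(q|x_u)$, for $u\in[0,1]$. Write $\mathsf s_i=\partial_{x_i}\log k_0(q_i|x_i)$. Gaussian integration by parts gives
\[
\partial_uP_u(q)=\frac12\,\E\Big[k(q|x_u)\sum_{i\ne i'}E_{ii'}\mathsf s_i\mathsf s_{i'}\Big].
\]
Given the input, the $\mathsf s_i$ are independent and centered, with variance at most $C/\sigma^2$. By Cauchy--Schwarz,
\[
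\int\frac{(\partial_uP_u)^2}{P_u}\le\frac14\,\E\Big(\sum_{i\ne i'}E_{ii'}\mathsf s_i\mathsf s_{i'}\Big)^2\le\frac{C\|E\|_F^2}{\sigma^4},
\]
where the expectation is over input and output. Finally, $\Hel(P_0,P_1)\le\int_0^1\|\partial_u\sqrt{P_u}\|_{L^2}du$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sublow}]
Choose $s$ disjoint blocks of $\lfloor p/(2s)\rfloor$ coordinates, with normalized indicator vectors $u_1,\dots,u_s$. Choose a further block of $p_0=\lfloor p/2\rfloor$ coordinates. For a vector $\omega$ of signs on this block, zero elsewhere, and $\delta^2\le\frac12$, put
\[
v_\omega=\sqrt{1-\delta^2}\,u_1+\frac{\delta}{\sqrt{p_0}}\,\omega,\qquad U_\omega=\mathrm{span}\{v_\omega,u_2,\dots,u_s\}.
\]
The corresponding covariances belong to the class and share one diagonal. With $d_H$ the Hamming distance,
\[
\dist^2(U_\omega,U_{\omega'})\ge1-\langle v_\omega,v_{\omega'}\rangle=2\delta^2d_H(\omega,\omega')/p_0 .
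\]
If $d_H(\omega,\omega')=1$, then $\|v_\omega-v_{\omega'}\|^2=4\delta^2/p_0$. Couple the two signals by using the same coefficients. Lemma \ref{lem:info} gives
\[
\Hel^2\le\frac{C\delta^2}p\min\Big\{\frac\lambda{\sigma^2},\frac{\lambda^2}{\sigma^4}\Big\}.
\]
Let $\delta$ be a small multiple of the minimum in the theorem. Then $n\Hel^2\le\frac14$, so neighboring samples have total variation distance at most $\frac12$.

Let $U_{\hat\omega}$ be a member of the family nearest to $\hat U$. By Assouad's lemma \cite[Theorem 2.12]{Tsy}, some $\omega$ satisfies $\E d_H(\hat\omega,\omega)\ge p_0/4$. Hence $d_H(\hat\omega,\omega)\ge p_0/8$ with probability at least $\frac18$. On this event, $\dist(\hat U,U_\omega)\ge\frac12\dist(U_{\hat\omega},U_\omega)\ge\delta/4$. Undoing the clipping costs at most $1/(8e)<1/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doalow}]
Constants may depend on $\ell$. Let $\theta_j=2j\Delta$ for $j\le\ell$, and let $\theta_{\ell+i}=32\ell i/p$ for $1\le i\le s-\ell$. Let $D=2\rho I$. Then $\theta\in\Theta(\ell,\Delta)$, and this remains true if the first $\ell$ points move by at most $\Delta/2$. For $0<\delta\le c$ we construct two admissible alternatives $(\theta',D')$, each with $\md(\theta,\theta')\ge c\delta\Delta$.

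\emph{First alternative.} Move $\theta_1$ to $\theta_1'=\theta_1+\delta\Delta$ and keep the other points. Interpolate $\phi_p$ at $\theta_1',\dots,\theta_\ell'$ by a polynomial, and evaluate at $\theta_1$. This gives
\[
\phi_p(\theta_1)=\sum_{j\le\ell}g_j\phi_p(\theta_j')+r,\qquad\|g-(1,0,\dots,0)\|\le C\delta,\qquad\|r\|\le C\sqrt p\,\delta(p\Delta)^\ell .
\]
Hence $\Phi_p(\theta)a=\Phi_p(\theta')Ga+a_1r$ for all $a\in\C^s$, for a matrix $G$ with $\|G-I\|\le C\delta$. The covariance $D'=2\rho GG^*$ is admissible. Coupling the amplitudes as $a$ and $Ga$, Lemma \ref{lem:info}(a) gives
\[
\Hel^2\le C(\delta p\Delta)^2\Lambda_\ell/\sigma^2 .
\]

\emph{Second alternative.} Consider the map from the weights and nodes of a measure $\sum_{j\le\ell}g_j\boldsymbol\delta_{u_j}$ to its moments of orders $0,\dots,2\ell-1$. At $g_j=2$, $u_j=2j$, its Jacobian is a confluent Vandermonde matrix up to scaling, so it is invertible. There is therefore a smooth curve of measures $\pi_\delta$, with weights $g_j(\delta)$ and nodes $u_j(\delta)$, along which the moments of orders up to $2\ell-2$ are constant and the last moment has derivative one.

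Some $u_j'(0)$ is nonzero. Otherwise the constancy of the first $\ell$ moments would force all $g_j'(0)=0$, and the last moment would be stationary.

Put $\theta_j'=u_j(\delta)\Delta$ and $D'_{jj}=\rho g_j(\delta)$ for $j\le\ell$, and leave everything else unchanged. The entries of $\Sigma-\Sigma'$ are
\[
\rho\int e^{-2\pi\mathsf i(i-i')\Delta u}\,d(\pi_0-\pi_\delta)(u),\qquad0\le i,i'<p .
\]
They vanish for $i=i'$. We may subtract from the integrand its Taylor polynomial of degree $2\ell-2$. The remainder and its derivative are at most $C(p\Delta)^{2\ell-1}$ on $[0,2\ell+1]$, and the weights and nodes move by at most $C\delta$. Therefore
\[
\|\Sigma-\Sigma'\|_F\le C\rho p\,\delta(p\Delta)^{2\ell-1}=C\delta p\Delta\,\Lambda_\ell .
\]
Lemma \ref{lem:info}(b) gives $\Hel^2\le C(\delta p\Delta)^2\Lambda_\ell^2/\sigma^4$.

\emph{Conclusion.} Take $\delta=c\min\{1,\eps_\ell(t)/(p\Delta)\}$, and use the alternative with the smaller bound. Then $\Hel^2\le t/(2n)\le\frac12$. By Le Cam's inequality \cite[Lemma 2.3]{Tsy}, every test between the two hypotheses fails under one of them with probability at least
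\[
\tfrac14\big(1-\Hel^2/2\big)^{2n}\ge\tfrac14e^{-2n\Hel^2}\ge\tfrac14e^{-t}.
\]
Since $\md$ is a metric, every estimator has error at least $\md(\theta,\theta')/2$ with this probability under one of the hypotheses. Undoing the clipping costs at most $e^{-t}/8$.
\end{proof}

\end{document}
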